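\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nq}{\mathcal{N}}
\begin{document}

\title{Area law for the total light scattering of a three-dimensional atomic array}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference can make an ordered sample of atoms much darker than a disordered one. In a three-dimensional (3D) array the elastic light cancels in all non-forward directions, as recently observed in a Mott insulator. The inelastic light caused by zero-point motion does not cancel, so the total scattering stays proportional to the atom number $N$. Here we prove that entangling the motion of the atoms removes this Debye-Waller floor, and we determine the limit that replaces it. For a spherical array of radius $L$ with at most $\epsilon$ vibrational quanta per atom, the smallest possible total scattering outside a forward cone is of order $L^2/\epsilon\propto N^{2/3}/\epsilon$. We find the exact prefactor when $\epsilon$ is small but large compared with the inverse optical depth. The lower bound holds for every quantum state, and it is attained by one measurement of the scattered field followed by one feedback displacement. The results apply to single scattering at any lattice spacing away from a Bragg condition, and to all orders in the Lamb-Dicke parameter. At bounded energy per atom, planar arrays and unentangled 3D arrays always scatter in proportion to $N$.
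\end{abstract}
\maketitle

The light scattered by many atoms depends on how their positions are correlated. A perfect 3D crystal is an extreme case: unless a Bragg condition is met, the fields from its interior cancel in every direction except the forward one. Lu \textit{et al.} observed this effect with atoms in optical lattices~\cite{Lu}. They found that a fraction $1-D\approx50\%$ of the light survives because the atoms are delocalized, where $D$ is the Debye-Waller factor~\cite{Lu,Fedoseev}. Raman scattering, saturation and holes add to this residue, but they can be eliminated in principle. Zero-point motion cannot, and it leaves an intensity proportional to $N$.

The same recoil effect limits subradiant states and atomic mirrors~\cite{Guimond,Nielsen}. A tighter trap lowers the inelastic rate of each atom without changing the scaling with $N$. Pauli blocking closes inelastic channels in a Fermi gas~\cite{Pauli}, and Wang \textit{et al.} recently proposed using it in arrays by loading additional fermions into each trap~\cite{Wang}. For classical particles, ``stealthy'' configurations cancel the structure factor on a chosen set of wavevectors~\cite{Batten}, but they require sharply defined positions. These works leave open how dark a quantum array can be at a given motional energy.

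In this work, we answer this question for one atom per site. The minimum of the total scattering, elastic plus inelastic, grows as the area of the sample and not as its volume. At any fixed energy per atom, however small, it lies below the Mott-insulator value by a factor of order $N^{1/3}$. Several ingredients are known. Pitaevskii and Stringari used the uncertainty principle to bound structure factors~\cite{PS}. Squeezing by measurement and feedback was proposed for spins~\cite{Thomsen} and for density modes of a condensate~\cite{Wade}, and light scattering can entangle spatial modes in a lattice~\cite{Elliott}. The collective modes of a spherical cloud and their relation to optical depth have also been studied~\cite{Svidzinsky,Rusconi}. Our contribution is the area law, its exact constant, and a construction that controls all far-field modes together, including multiphonon scattering.

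We use the Gaussian-wavepacket model of Ref.~\cite{Lu}. The sites $\vec R_j$ of a cubic lattice with spacing $a$ fill a ball of radius $L$. Each holds one atom in an isotropic harmonic well of frequency $\omega$ and ground-state rms width $\sigma$ per axis. A weak, far-detuned probe with wavevector $k\vec e$ is scattered into the direction $\vec n$ with momentum transfer $\vec Q=k(\vec e-\vec n)$. In units of the total scattering of one atom, the intensity is $I=\braket{\hat I}$, where
\begin{equation}
\hat I=\int d\Omega\,w(\vec n)\,\Big|\sum_{j=1}^N e^{-i\vec Q\cdot\vec r_j}\Big|^2 .
\label{I}
\end{equation}
Here $\vec r_j$ are the position operators and $w$ is the dipole pattern. We set $w=0$ inside a fixed but arbitrarily narrow forward cone, which contains the diffraction peak of the whole sample. We assume that no $\vec n$ makes $\vec Q$ a nonzero reciprocal lattice vector.

With all atoms in the motional ground state,
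\begin{equation}
I_{\rm Mott}=I_{\rm el}+N\int d\Omega\,w\,(1-D),\qquad D=e^{-Q^2\sigma^2}.
\label{Mott}
\end{equation}
The elastic part $I_{\rm el}$ comes from the boundary. It is $O(L^2)$ for at least $99\%$ of the positions of the ball's center relative to the lattice (see Methods), and we take any such position.

Let $\Nq$ be the mean total number of vibrational quanta, so that $\hbar\omega\Nq$ is the energy above the ground state. Define $I_{\min}(\epsilon)$ as the infimum of $I$ over all states, pure or mixed, with $\Nq\le\epsilon N$. Our main result has two parts, both at fixed $a$, $k$, $\sigma$, $\vec e$ and $w$.

\textbf{Area law.} For every $\epsilon_{\max}$ there are constants $c,C>0$ such that, for all large $L$ and all $1/(kL)\le\epsilon\le\epsilon_{\max}$,
\begin{equation}
c\,\frac{(kL)^2}{\epsilon}\le I_{\min}(\epsilon)\le C\,\frac{(kL)^2}{\epsilon}.
\label{area}
\end{equation}

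\textbf{Exact limit.} If $\epsilon\to0$ and $\epsilon kL\to\infty$, then
\begin{equation}
I_{\min}(\epsilon)=[1+o(1)]\,\frac{3\sigma^2J^2}{25\pi}\,\frac{(kL)^2}{\epsilon},
\label{sharp}
\end{equation}
where $J=\int d\Omega\,|\vec Q|\sqrt{w}$.

In the regime of Eq.~\eqref{sharp}, all but a vanishing fraction of the atoms remain in the ground state. The Debye-Waller factor of a typical atom is therefore unchanged, and yet $I_{\min}/I_{\rm Mott}\to0$. The inelastic fields of different atoms cancel because their motion is correlated.

The scaling has a simple interpretation. The array has $3N$ mechanical degrees of freedom, but it radiates into only about $(kL)^2$ optical modes. Each mode $\alpha$ monitors one collective coordinate. In a linearized picture, zero-point motion sends an intensity $\sigma^2\gamma_\alpha$ into that mode, with $\gamma_\alpha\propto L$. Squeezing the coordinate by a large factor $\chi_\alpha$ costs $\chi_\alpha/4$ quanta. Optimizing the $\chi_\alpha$ gives
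\begin{equation}
I\,\Nq\simeq\frac{\sigma^2}{4}\Big(\sum_\alpha\sqrt{\gamma_\alpha}\Big)^2\propto L^5 .
\label{picture}
\end{equation}
This argument is not a proof, since the neglected multiphonon terms are themselves of order $N$. In the Methods we keep the full exponentials in Eq.~\eqref{I} and show that Eq.~\eqref{picture} is asymptotically exact.

The optimal state is prepared in two steps. First, the scattered field is measured mode by mode with a suitably chosen Gaussian noise. This reduces the quantum fluctuations of the field and leaves a known speckle pattern. Second, the atoms are displaced along the gradient of one global function computed from the outcome, which cancels the speckle. The displacement varies across each wavepacket, so it cancels the multiphonon light as well. The energy cost is dominated by the back-action of the measurement, and no postselection is needed.

Three dimensions and entanglement are both necessary. At any fixed $\epsilon$, every state of a planar or linear array has $I\ge cN$. A mixture of states that factorize into clusters of at most $n$ atoms has
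\begin{equation}
I\ge c\,N/\sqrt n .
\label{depth}
\end{equation}
Unentangled atoms thus scatter in proportion to $N$, and the area law requires an entanglement depth~\cite{SM} of at least order $N^{2/3}$. The distinction between 3D and lower dimensions, drawn for coherent light in Ref.~\cite{Lu}, therefore extends to the total light and to arbitrary quantum states.

The prepared state is not stationary in the bare lattice, so it must be probed with a pulse during which motion is negligible. Stationary dark states also exist. The operator $\hat I$ is a bounded pair potential. Add it to the trap Hamiltonian with coefficient $\hbar\omega\epsilon N/I_{\min}(\epsilon)$. By the variational principle, the resulting ground state has $\Nq\le2\epsilon N$ and $I\le2I_{\min}(\epsilon)$.

These results are theoretical and asymptotic. They assume single scattering, harmonic wells, and ideal measurement and control, and the state is tailored to one incident wavevector. The relevant size parameter is the resonant optical depth ${\rm OD}=9N/(kL)^2$. For an isotropic pattern, a narrow cone and $k\sigma\ll1$, Eq.~\eqref{sharp} gives $I_{\min}/I_{\rm Mott}\simeq96/(25\,\epsilon\,{\rm OD})$. The lithium sample of Ref.~\cite{Lu} has ${\rm OD}\approx30$. This is too small for both $\epsilon\ll1$ and $\epsilon\,{\rm OD}\gg1$ to hold well, and we make no quantitative prediction for it.

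In conclusion, the Debye-Waller floor of a 3D array is a limit only for uncorrelated motion. The quantum limit is an area law, whose constant follows from the uncertainty principle and is reached by measurement and feedback. Extending this result to lossy detection and to multiple scattering remains open.

\begin{thebibliography}{99}
\bibitem{Lu} Y.-K. Lu, H. Lin, J. Lyu, Y. K. Lee, V. Fedoseev, and W. Ketterle, arXiv:2508.10966.
\bibitem{Fedoseev} V. Fedoseev \textit{et al.}, Phys. Rev. Lett. \textbf{135}, 043601 (2025).
\bibitem{Guimond} P.-O. Guimond \textit{et al.}, Phys. Rev. Lett. \textbf{122}, 093601 (2019).
\bibitem{Nielsen} K. K. Nielsen \textit{et al.}, arXiv:2601.21062.
\bibitem{Pauli} A. B. Deb and N. Kj{\ae}rgaard, Science \textbf{374}, 972 (2021); Y. Margalit \textit{et al.}, \textit{ibid.}, 976; C. Sanner \textit{et al.}, \textit{ibid.}, 979.
\bibitem{Wang} H. Wang, H. C. Orth, D. Xu, and E. J. Davis, arXiv:2609.15935.
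\bibitem{Batten} R. D. Batten, F. H. Stillinger, and S. Torquato, J. Appl. Phys. \textbf{104}, 033504 (2008).
\bibitem{PS} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. \textbf{85}, 377 (1991).
\bibitem{Thomsen} L. K. Thomsen, S. Mancini, and H. M. Wiseman, Phys. Rev. A \textbf{65}, 061801 (2002).
\bibitem{Wade} A. C. J. Wade, J. F. Sherson, and K. M{\o}lmer, Phys. Rev. Lett. \textbf{115}, 060401 (2015).
\bibitem{Elliott} T. J. Elliott, W. Kozlowski, S. F. Caballero-Benitez, and I. B. Mekhov, Phys. Rev. Lett. \textbf{114}, 113604 (2015).
\bibitem{Svidzinsky} A. A. Svidzinsky, J.-T. Chang, and M. O. Scully, Phys. Rev. Lett. \textbf{100}, 160504 (2008).
\bibitem{Rusconi} C. C. Rusconi \textit{et al.}, arXiv:2604.24680.
\bibitem{SM} A. S. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. \textbf{86}, 4431 (2001).
\bibitem{Kendall} D. G. Kendall, Q. J. Math. \textbf{19}, 1 (1948).
\bibitem{AH} S. Agmon and L. H\"ormander, J. Anal. Math. \textbf{30}, 1 (1976).
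\bibitem{Stein} E. M. Stein, \textit{Harmonic Analysis} (Princeton University Press, 1993), Chap.~IX.
\bibitem{DLMF} F. W. J. Olver \textit{et al.}, \textit{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Secs.~10.14, 10.17, 10.19, 10.20 and 10.22.
\bibitem{Rosenthal} H. P. Rosenthal, Israel J. Math. \textbf{8}, 273 (1970).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Methods}

\subsection{Description of the scattered field}

We set $k=1$ and place the origin at the center of the sample. The ball of radius $t$ about the origin is $B_t$. The symbol $\lesssim$ and the letters $c,C$ denote bounds with constants independent of $L$. A quantity is \textit{negligible} if it is $O(L^{-p})$ for every $p$. Of $w$ we use only that it is bounded, nonnegative and zero in the forward cone, with $0<\int w\,d\Omega\le1$.

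Write $\vec x_j=\vec r_j-\vec R_j$. The number operator of atom $j$ is
\begin{equation}
h_j=\vec a_j^\dagger\cdot\vec a_j=-\sigma^2\nabla_j^2+\frac{x_j^2}{4\sigma^2}-\frac32,\qquad \vec a_j=\sigma\nabla_j+\frac{\vec x_j}{2\sigma},
\end{equation}
and $\Nq=\sum_j\braket{h_j}$. In the ground state $\psi_0$ the $\vec x_j$ are independent Gaussians. The symbol $\E$ denotes the average over them and, later, over independent measurement noise. Lower bounds are derived for pure states and extend to mixed states by purification.

We regard far-field amplitudes $g(\vec n)$ as vectors in a \textit{real} Hilbert space with inner product $(g,g')={\rm Re}\int g^*g'\,w\,d\Omega$. One atom at $\vec r$ radiates the vector $f(\vec r)=e^{-i\vec Q\cdot\vec r}$. We have $\|f\|\le1$, and every derivative of $f$ is bounded. The total field is $F=\sum_jf(\vec r_j)$, so $\hat I=\|F\|^2$. We write $\bar F=\E F$. For each $g$ define
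\begin{equation}
U_g(\vec r)=(g,f(\vec r))={\rm Re}\,V_g(\vec r),\qquad V_g=e^{-i\vec e\cdot\vec r}u_g,\qquad u_g(\vec r)=\int g^*e^{i\vec n\cdot\vec r}\,w\,d\Omega .
\end{equation}
The response of the field to displacements is described by the positive operators $G_j$ and their sums,
\begin{equation}
G_j\,g=\nabla f(\vec r_j)\cdot\nabla U_g(\vec r_j),\qquad \hat G=\sum_jG_j,\qquad G=\E\hat G,\qquad (g,Gg)=\sum_j\E|\nabla U_g(\vec r_j)|^2 .
\end{equation}
We denote the eigenvalues of $G$ by $\gamma_\alpha$. The Gaussian Poincar\'e inequality ${\rm Var}\,U\le\sigma^2\E|\nabla U|^2$ gives
\begin{equation}
{\rm Cov}\,F\le\sigma^2G .
\label{cov}
\end{equation}

\subsection{Elastic scattering from the boundary}

Independence of the $\vec x_j$ gives Eq.~\eqref{Mott}, with $I_{\rm el}=\|\bar F\|^2=\int w\,D\,|\sum_je^{-i\vec Q\cdot\vec R_j}|^2d\Omega$. Following Kendall~\cite{Kendall}, we average over the offset of the lattice within one unit cell. By Parseval's identity, the average of $|\sum_je^{-i\vec Q\cdot\vec R_j}|^2$ is $a^{-6}\sum_{\vec K}|\tilde B(\vec Q+\vec K)|^2$. Here $\vec K$ runs over the reciprocal lattice and $\tilde B$ is the Fourier transform of the indicator of $B_L$.

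Outside the forward cone, $|\vec Q+\vec K|$ is bounded away from zero, so $|\tilde B(\vec Q+\vec K)|\lesssim L/|\vec Q+\vec K|^2$. The sum converges and is $O(L^2)$. By Markov's inequality, $I_{\rm el}\lesssim L^2$ for at least $99\%$ of the offsets. All other estimates below hold for every offset.

\subsection{Coupling of the atoms to the far field}

Since $V_g$ contains only wavevectors of length at most 2, each derivative $\partial^\beta V_g$ is the convolution of $V_g$ with a fixed Schwartz function. The Cauchy-Schwarz inequality then gives
\begin{equation}
|\partial^\beta U_g(\vec R_j+\vec x)|\lesssim(1+|\vec x|)^2\|g\|_j,\qquad \|g\|_j^2=\int\frac{|u_g(\vec r)|^2\,d^3r}{(1+|\vec r-\vec R_j|)^4}.
\label{local}
\end{equation}
For a set of sites, let $\Lambda$ be the smallest constant with $\sum_j\|g\|_j^2\le\Lambda\|g\|^2$ for all $g$. We need three cases.

\textbf{Planar arrays.} Let the sites lie in the plane $z=0$, and suppose that $w$ vanishes for $|n_z|<c$. Plancherel's theorem, applied to each hemisphere, gives $\int|u_g|^2dx\,dy\lesssim\|g\|^2$ at every height $z$. Since $\sum_j(1+|\vec r-\vec R_j|)^{-4}\lesssim(1+|z|)^{-2}$, we obtain $\Lambda\lesssim1$.

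\textbf{The ball.} Split the sphere of directions into six pieces around the coordinate axes and apply the same planar estimate to each. This gives the trace inequality $\int_{B_t}|u_g|^2\lesssim t\|g\|^2$~\cite{AH}. The weight $\sum_j(1+|\vec r-\vec R_j|)^{-4}$ is bounded, and it is $O(L^3/r^4)$ for $r>2L$. Summing over dyadic shells gives $\Lambda\lesssim L$. In particular $\|G\|\lesssim L$. By duality, for real $c_j$ and any positions,
\begin{equation}
\Big\|\sum_jc_j\,\partial^\beta f(\vec R_j+\vec x_j)\Big\|^2\lesssim L\sum_j(1+|\vec x_j|)^4c_j^2 .
\label{dual}
\end{equation}

\textbf{Any $n$ sites.} The weight is bounded and has integral $O(n)$, so its $L^2$ norm is $O(\sqrt n)$. The Stein-Tomas inequality states that $\|u_g\|_{L^4(\mathbb R^3)}\lesssim\|g\|$~\cite{Stein}. Hence $\Lambda\lesssim\sqrt n$.

\subsection{Weight of a single atom in the collective modes}

The feedback will be accurate because no single atom has much weight in the collective modes. We measure this weight by
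\begin{equation}
\kappa(\vec r)=\sum_{|\beta|\le3}\big(\partial^\beta f(\vec r),(G+1)^{-1}\partial^\beta f(\vec r)\big)=\sum_{|\beta|\le3}\sup_g\frac{|\partial^\beta U_g(\vec r)|^2}{(g,(G+1)g)} .
\end{equation}
Clearly $\kappa\lesssim1$. With $d=L^{1/50}$, we now prove
\begin{equation}
\sup_{B_{L+3d}}\kappa\lesssim L^{-1/2},\qquad \int_{B_{L+3d}}\kappa^2\,d^3r\lesssim L .
\label{kappa}
\end{equation}

\textbf{Reduction to spherical waves.} Outside the forward cone, $\vec Q\cdot\vec e$ is bounded below by a positive constant. The spectra of $V_g$ and $V_g^*$ therefore lie in separated half-spaces. Consequently $V_g=\phi*(\vec e\cdot\nabla U_g)$ for a fixed Schwartz function $\phi$. The ground-state density is bounded below on $B_L$, so $\int_{B_L}|\nabla U_g|^2\lesssim(g,Gg)$. Put $L_-=L-d$ and $L_+=L+4d$. The tail of $\phi$ beyond the distance $d$ is negligible, and hence
\begin{equation}
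\int_{B_{L_-}}|u_g|^2+\|g\|^2\lesssim(g,(G+1)g).
\end{equation}
Expand $g^*w$ in spherical harmonics and apply the Cauchy-Schwarz inequality. This gives $|u_g(\vec r)|^2\lesssim\kappa_0(r)\,(g,(G+1)g)$, where
\begin{equation}
\kappa_0(r)=\sum_\ell\frac{(2\ell+1)j_\ell(r)^2}{\mu_\ell(L_-)+1},\qquad \mu_\ell(t)=\int_0^tr^2j_\ell(r)^2dr .
\end{equation}
The identity $\sum_\ell(2\ell+1)j_\ell^2=1$ implies $\kappa_0\le1$. Derivatives of $V_g$ are convolutions, so $\kappa$ is bounded by the convolution of $\kappa_0$ with a rapidly decreasing function. It thus suffices to prove Eq.~\eqref{kappa} for $\kappa_0$ on $B_{L_+}$.

\textbf{Bessel estimates.} Write $\nu=\ell+1/2$. We use two standard facts~\cite{DLMF}. The first follows from Lommel's integral and Debye's asymptotic forms of $J_\nu$ and $J'_\nu$:
\begin{equation}
\mu_\ell(t)=\frac\pi4\big[t^2J_\nu'(t)^2+(t^2-\nu^2)J_\nu(t)^2\big]=\Big[\frac12+o(1)\Big]\sqrt{t^2-\nu^2},
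\label{debye}
\end{equation}
uniformly for $\nu\le t-t^{2/5}$ as $t\to\infty$. The second is $J_\nu(\nu z)\le\exp[-\nu({\rm artanh}\,v-v)]\le e^{-\nu v^3/3}$ for $0<z\le1$, where $v=\sqrt{1-z^2}$. We split $\kappa_0$ into three parts, using $\Delta=L^{2/5}$.

\textit{Bulk, $\nu<L_--\Delta$.} Equation~\eqref{debye} gives $\mu_\ell(L_-)\gtrsim L^{7/10}$, so this part is $O(L^{-7/10})$. The numbers $(2\ell+1)j_\ell^2$ are probabilities. By Jensen's inequality, the integral of the square of this part is at most
\begin{equation}
4\pi\sum_\ell(2\ell+1)\frac{\mu_\ell(L_+)}{\mu_\ell(L_-)^2}\lesssim\sum_{\nu<L_--\Delta}\frac{\nu}{\sqrt{L_-^2-\nu^2}}\lesssim L .
\end{equation}

\textit{Edge, $|\nu-L_-|\le\Delta$.} The region $r<L/2$ is negligible by the second fact. The function $y=rj_\ell(r)$ solves $y''=-qy$ with $q=1-\ell(\ell+1)/r^2$. For $L/2\le r\le L_-$ the coefficient $q$ is bounded, so $y(r)^2+y'(r)^2\lesssim\int_{r-1}^ry^2\le\mu_\ell(L_-)$. On $[L_-,L_+]$ we have $|q|d^2\lesssim d^2\Delta/L\to0$, and therefore $y^2\lesssim d^2\mu_\ell(L_-)$. There are $O(\Delta)$ edge values of $\ell$. This part thus has supremum $O(d^2\Delta/L)=O(L^{-0.56})$ and integral $O(d^3L\Delta)=O(L^{1.46})$. The integral of its square is $O(L^{0.9})$.

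\textit{Exterior, $\nu>L_-+\Delta$.} This part is negligible on $B_{L_+}$ by the second fact. This completes the proof of Eq.~\eqref{kappa}.

\textbf{Consequences.} For fixed $p$, the ground-state density weighted by $(1+|\vec x_j|)^p$ is bounded and has negligible mass outside $B_{L+d}$. Equation~\eqref{kappa} and the Cauchy-Schwarz inequality give
\begin{equation}
\sum_j\E\,(1+|\vec x_j|)^p\kappa(\vec r_j)^2\lesssim L,\qquad \sum_j\E\,(1+|\vec x_j|)^p\kappa(\vec r_j)\lesssim L^2 .
\label{sums}
\end{equation}
In particular, the number of effective modes is of the order of the area:
\begin{equation}
\Tr\,G(G+1)^{-1}\le\sum_j\E\,\kappa(\vec r_j)\lesssim L^2 .
\label{count}
\end{equation}

\subsection{Spectrum of the collective modes}

Define $T(\delta)=\sum_{\gamma_\alpha>\delta}\sqrt{\gamma_\alpha}$. We show that, for $\tau>0$,
\begin{equation}
T(1)=[1+o(1)]\,T_*,\qquad T_*=\tfrac45\,J\,a^{-3/2}L^{5/2},\qquad T(1)-T(\tau L)\lesssim\sqrt\tau\,L^{5/2}.
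\label{T}
\end{equation}
The last bound follows from Eq.~\eqref{count}, which allows only $O(L^2)$ eigenvalues above 1.

\textbf{Continuum approximation.} Absorb $\sqrt w$ into $g$, and let $\tilde\rho$ be the Fourier transform of the ground-state density. We have $|\nabla U_g|^2=\frac12|\nabla V_g|^2+\frac12{\rm Re}(\nabla V_g)^2$. Thus $G$ has a complex-linear part and an antilinear part, with kernels $\pm\frac12\sqrt{ww'}\,(\vec Q\cdot\vec Q')\,\tilde\rho(\vec Q\mp\vec Q')$. We compare it with
\begin{equation}
G_0=\frac{mMm}{2a^3},\qquad m(\vec n)=|\vec Q|\sqrt w,\qquad M(\vec n,\vec n')=\tilde B(\vec n-\vec n').
\end{equation}
Under $d\Omega\,d\Omega'$, the vector $\vec q=\vec Q-\vec Q'$ has density proportional to $1/q$. The vector $\vec q=\vec Q+\vec Q'$ has density proportional to $1/|\vec q-2\vec e|$. By Parseval's identity, $|\tilde\rho|^2$ and $|\tilde B|^2$ have integrals $O(L^3)$. Points farther than $t=L^{-1/3}$ from the respective singularity therefore contribute $O(L^3/t)$ to the squared Hilbert-Schmidt (HS) norms.

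The vector $2\vec e$ corresponds to backscattering, so it is not in the reciprocal lattice. Summing geometric series along lattice rows gives $|\tilde\rho|\lesssim L^2$ near it. Near $\vec q=0$, the union of the occupied unit cells differs from $B_L$ by a volume $O(L^2)$. The linear kernels of $G$ and $G_0$ then differ by $O(L^2+q|\tilde B|)$. The two neighborhoods contribute $O(L^4t^2+L^3t)$. Altogether,
\begin{equation}
\|G-G_0\|_{\rm HS}^2\lesssim L^{10/3}=o(L^4).
\end{equation}

\textbf{Moments.} The operators $G$, $G_0$ and $M$ have norm $O(L)$ and HS norm $O(L^2)$. Hence $\Tr G^p=\Tr G_0^p+o(L^{p+2})$ for each integer $p\ge2$. The same splitting shows that all but $o(L^4)$ of $\|M\|_{\rm HS}^2$ comes from $|\vec n-\vec n'|<t$. Since rotations act continuously on $m^2\in L^2(S^2)$, it follows that $\|[m^2,M]\|_{\rm HS}=o(L^2)$. We may therefore replace $\Tr(m^2M)^p$ by $\Tr\,m^{2p}M^p$, with error $o(L^{p+2})$.

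The operator $M$ is rotation invariant, with eigenvalues $(4\pi)^2\mu_\ell(L)$ of multiplicity $2\ell+1$. Use Eq.~\eqref{debye} for the bulk values of $\ell$; the others contribute $o(L^{p+2})$. Counting two real dimensions per complex mode, we find
\begin{equation}
\Tr G^p=[1+o(1)]\;2\int\frac{d\Omega}{4\pi}\int_0^L2\nu\,d\nu\,\Big[\frac{4\pi^2m^2}{a^3}\sqrt{L^2-\nu^2}\Big]^p .
\label{moments}
\end{equation}
The numbers $\gamma_\alpha/L$ are bounded, so these moments determine their limiting distribution away from zero. The last bound in Eq.~\eqref{T} controls the remaining eigenvalues. Thus $T(1)$ is given asymptotically by the right side of Eq.~\eqref{moments} at $p=1/2$, which is $T_*$. Using $N=[1+o(1)]\,4\pi L^3/(3a^3)$, we also record
\begin{equation}
\frac{\sigma^2T_*^2}{4\epsilon N}=[1+o(1)]\,\frac{3\sigma^2J^2}{25\pi}\,\frac{L^2}{\epsilon}.
\label{const}
\end{equation}

\subsection{Lower bounds from the uncertainty principle}

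\textbf{Small energy.} Let $\psi$ have $\Nq\le\epsilon N$. Let $g_\alpha$ be the orthonormal eigenvectors of $G$ with $\gamma_\alpha>\tau L$. Write $U_\alpha=U_{g_\alpha}$ and $F_\alpha=\sum_jU_\alpha(\vec r_j)$, so that $\sum_\alpha F_\alpha^2\le\hat I$. With $\ket0$ the ground state of site $j$, define
\begin{equation}
\ket{\varphi_{\alpha j}}=\gamma_\alpha^{-1/2}h_jU_\alpha(\vec r_j)\ket0,\qquad b_\alpha=\sum_j\ket0\!\bra{\varphi_{\alpha j}},\qquad P_\alpha=b_\alpha^\dagger-b_\alpha .
\end{equation}
Each $\ket{\varphi_{\alpha j}}$ is orthogonal to $\ket0$. The identity $h_jU\ket0=(-\sigma^2\nabla^2U+\vec x_j\cdot\nabla U)\ket0$ gives
\begin{equation}
\sum_j\bra0U_\alpha h_jU_{\alpha'}\ket0=\sigma^2\gamma_\alpha\delta_{\alpha\alpha'},\qquad \sum_\alpha\|\varphi_{\alpha j}\|^2\lesssim\frac1{\tau L}.
\label{phi}
\end{equation}

We first bound the $P_\alpha$. Let $\ket i$ run over the excited states of a site, with $h\ket i=E_i\ket i$. Expand $b_\alpha$ in the operators $\sqrt{E_i}\ket0\!\bra i$ on all sites. By Eq.~\eqref{phi}, the rows of the coefficient matrix are orthogonal and have norm $\sigma$. Hence $\sum_\alpha\|b_\alpha\psi\|^2\le\sigma^2\Nq$. Also $[b_\alpha,b_\alpha^\dagger]\le\sum_j\|\varphi_{\alpha j}\|^2$. Together these give
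\begin{equation}
\sum_\alpha\|P_\alpha\psi\|^2\le4\sum_\alpha\|b_\alpha\psi\|^2+2\sum_\alpha\braket{[b_\alpha,b_\alpha^\dagger]}\le4\big(\sigma^2\epsilon N+CL^2/\tau\big).
\end{equation}

Next, $\sum_\alpha[F_\alpha,P_\alpha]=\sum_jO_j$ is a sum of single-site operators. Its ground-state expectation is $2\sigma^2T(\tau L)$ by Eq.~\eqref{phi}. Since $\sum_\alpha U_\alpha^2\le1$ pointwise, the Cauchy-Schwarz inequality gives $\|O_j\|\lesssim(\tau L)^{-1/2}$. If atom $j$ is excited with probability $p_j$, its reduced state differs from $\ket0\!\bra0$ by at most $2\sqrt{p_j}$ in trace norm. Moreover $\sum_jp_j\le\epsilon N$. The expectation of $\sum_jO_j$ in $\psi$ therefore differs from its ground-state value by $O(N\sqrt{\epsilon/\tau L})$.

Finally, $|\sum_\alpha\braket{[F_\alpha,P_\alpha]}|\le2\sqrt I\,(\sum_\alpha\|P_\alpha\psi\|^2)^{1/2}$. We conclude that
\begin{equation}
\sqrt I\ge\frac{\sigma^2T(\tau L)-CL^{5/2}\sqrt{\epsilon/\tau}}{2\sqrt{\sigma^2\epsilon N+CL^2/\tau}} .
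\label{lower}
\end{equation}
Let $\epsilon\to0$ and $\epsilon L\to\infty$, and afterwards $\tau\to0$. With Eqs.~\eqref{T} and \eqref{const}, this is the lower half of Eq.~\eqref{sharp}. Taking $\tau$ small and fixed gives the lower half of Eq.~\eqref{area} for $1/L\le\epsilon\le\epsilon_0$, with some $\epsilon_0>0$.

\textbf{Arbitrary bounded energy.} Consider any $n$ sites with coupling constant $\Lambda$, and let $F$ now be the field of these atoms. Suppose that they hold at most $\epsilon n$ quanta. We claim that, for every fixed vector $F_0$,
\begin{equation}
\braket{\|F-F_0\|^2}\ge c_\epsilon\,n/\Lambda .
\label{virial}
\end{equation}
The energy bound gives $\|\nabla\psi\|^2\lesssim n$ and $\sum_j\braket{x_j^2}\lesssim n$. We can therefore choose a smooth, compactly supported $0\le\chi\le1$, depending only on $\epsilon$ and $\sigma$, with $\sum_j\braket{\chi(\vec x_j)}\ge n/2$.

Put $g=F-F_0$. Define a vector field on configuration space by $\vec X_j=\chi(\vec x_j)\,(g,\nabla f(\vec r_j))$. Its divergence is
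\begin{equation}
{\rm div}\,X=\sum_j\Big[\chi(\vec x_j)\int Q^2w\,d\Omega+\chi(\vec x_j)\nabla^2U_g(\vec r_j)+\nabla\chi(\vec x_j)\cdot\nabla U_g(\vec r_j)\Big].
\end{equation}
The first term has expectation at least $cn$. By Eq.~\eqref{local}, the other two sum to $O(\sqrt{n\Lambda}\,\|g\|)$, and $|X|^2\lesssim\Lambda\|g\|^2$. Integration by parts gives $|\braket{{\rm div}\,X}|\le2\braket{|X|^2}^{1/2}\|\nabla\psi\|$. Thus $n\lesssim(n\Lambda\braket{\|g\|^2})^{1/2}$, which proves Eq.~\eqref{virial}.

For the ball, $F_0=0$ and $\Lambda\lesssim L$ give $I\gtrsim L^2$. This covers the remaining range $\epsilon_0\le\epsilon\le\epsilon_{\max}$ of the lower bound in Eq.~\eqref{area}. For a planar or linear array, discard the directions close to the plane, which can only lower $I$. Then $\Lambda\lesssim1$ and $I\gtrsim N$.

For a product over clusters, $I$ is at least the sum of the variances of the cluster fields. In a mixture with $\Nq\le\epsilon N$, at least half of the weight is on components with $\Nq\le2\epsilon N$. In each of these, at least half of the atoms belong to clusters with at most $4\epsilon$ quanta per atom. Apply Eq.~\eqref{virial} to each such cluster, with $F_0$ its mean field and $\Lambda\lesssim\sqrt n$. Summing proves Eq.~\eqref{depth}.

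\subsection{Preparation by measurement and feedback}

\textbf{Protocol.} Choose $s>0$ and put $\delta=1+s^2$. Let $\Pi$ be the projector onto the eigenvalues of $G$ above $\delta$. On its finite-dimensional range define
\begin{equation}
\Sigma=sG^{1/2},\qquad A=G^{-1},
\end{equation}
and extend both by zero. Then $\Sigma\le G$, $\|A\|\le1$ and $A\le2(G+1)^{-1}$.

Starting from $\psi_0$, perform the measurement with Kraus operators
\begin{equation}
K_y\propto\exp\big[-\tfrac14(\xi,\Sigma^{-1}\xi)\big],\qquad \xi=y-\Pi(F-\bar F),
\end{equation}
where the outcome $y$ lies in the range of $\Pi$. The joint probability density of outcome and positions is $|K_y\psi_0|^2$. Under it, the positions have their ground-state distribution, and $\xi$ is an independent centered Gaussian with covariance $\Sigma$. All averages below refer to this distribution.

From the outcome compute $\zeta=-Ay$. Call the outcome \textit{regular} if the first and second derivatives of $U_\zeta$ are at most $L^{-1/8}$ on $B_{L+2d}$. For a regular outcome put $\vec v=\chi_L\nabla U_\zeta$. Here $\chi_L$ is a smooth cutoff with bounded derivatives, equal to 1 on $B_{L+d}$ and to 0 outside $B_{L+2d}$. For other outcomes put $\vec v=0$.

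For large $L$, the map $\Phi(\vec r)=\vec r+\vec v(\vec r)$ is a diffeomorphism. Apply to every atom the unitary that implements it:
\begin{equation}
\psi'\big(\Phi(\vec r_1),\dots,\Phi(\vec r_N)\big)=\psi(\vec r_1,\dots,\vec r_N)\prod_j[\det D\Phi(\vec r_j)]^{-1/2}.
\end{equation}
The final state is the mixture over all outcomes.

\textbf{Size of the feedback.} Fix $\vec r$ and $|\beta|\le3$, and put $z=A\,\partial^\beta f(\vec r)$. Then $\partial^\beta U_\zeta(\vec r)=-(z,F-\bar F+\xi)$, and both $\|z\|^2$ and $(z,Gz)$ are at most $2\kappa(\vec r)$. This expression is a Gaussian plus a sum of independent centered terms, each bounded by $2\|z\|$. Its variance is $O(\kappa)$, by Eq.~\eqref{cov} and $\Sigma\le G$.

For independent centered variables and $p\ge2$, Rosenthal's inequality states that $\E|\sum Z_i|^p\le C_p[(\sum\E Z_i^2)^{p/2}+\sum\E|Z_i|^p]$~\cite{Rosenthal}. It gives
\begin{equation}
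\E|\partial^\beta U_\zeta(\vec r)|^p\lesssim\kappa(\vec r)^{p/2},\qquad \E\big[|\partial^\beta U_\zeta(\vec r_j)|^p\,\big|\,\vec x_j\big]\lesssim\kappa(\vec r_j)^{p/2}.
\label{size}
\end{equation}
For the second bound, separate the term of atom $j$. It is at most $2\|z\|$, and the rest is independent of $\vec x_j$.

For $p>3$, Sobolev's inequality bounds the supremum of a function on $B_{L+2d}$ by the $L^p$ norms of the function and its gradient on $B_{L+3d}$. Equations~\eqref{kappa} and \eqref{size} then show that an irregular outcome has probability $O(L^{3-p/8})$. Since $p$ is arbitrary, this is negligible. So is the probability that some $|\vec x_j|$ exceeds $d$.

\textbf{Energy.} We have $\nabla_j\ln K_y=\frac12\nabla U_{\Sigma^{-1}\xi}(\vec r_j)$. At the displaced configuration, the chain rule gives
\begin{equation}
\frac{\vec a_j\psi'}{\psi'}=\frac\sigma2(D\Phi)^{-T}\nabla U_{\Sigma^{-1}\xi}(\vec r_j)+\frac{[1-(D\Phi)^{-T}]\vec x_j+\vec v}{2\sigma}-\frac\sigma2(D\Phi)^{-T}\nabla\ln\det D\Phi ,
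\end{equation}
with $\Phi$ and $\vec v$ evaluated at $\vec r_j$. The number $\Nq$ is the mean square of this vector, summed over $j$.

In the first term, $D\Phi=1+O(L^{-1/8})$ and $\sum_j\E|\nabla U_{\Sigma^{-1}\xi}(\vec r_j)|^2=\Tr\,G\Sigma^{-1}=T(\delta)/s$. The other terms are bounded by $C(1+|\vec x_j|)\max_{|\beta|\le3}|\partial^\beta U_\zeta(\vec r_j)|$. Their summed mean square is $O(L^2)$ by Eqs.~\eqref{size} and \eqref{sums}. Therefore
\begin{equation}
\sqrt{\Nq}\le[1+O(L^{-1/8})]\sqrt{\frac{\sigma^2T(\delta)}{4s}}+CL .
\label{energy}
\end{equation}

\textbf{Remaining light.} Since $\hat I\le N^2$, we may assume, with negligible error, that the outcome is regular and that all $|\vec x_j|\le d$. Then $\vec v(\vec r_j)=\nabla U_\zeta(\vec r_j)$. Taylor's formula and $G\zeta=-y$ give the field after feedback:
\begin{equation}
F'=F+\hat G\zeta+\mathcal R=\bar F+(1-\Pi)(F-\bar F)-\xi+(\hat G-G)\zeta+\mathcal R ,
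\label{final}
\end{equation}
where $\mathcal R$ is the second-order remainder. We bound the mean square of each of the five terms.

The first term gives $I_{\rm el}\lesssim L^2$. By Eqs.~\eqref{cov} and \eqref{count}, the second gives at most
\begin{equation}
\sigma^2\Tr\,G(1-\Pi)\le\sigma^2(1+\delta)\Tr\,G(G+1)^{-1}\lesssim\delta L^2 .
\end{equation}
The third gives $\Tr\Sigma=sT(\delta)$.

For the fifth term, apply Eq.~\eqref{dual} to the integral form of the remainder, using $|\vec v|\le1$. This gives $\|\mathcal R\|^2\lesssim L\sum_j(1+|\vec x_j|)^4|\nabla U_\zeta(\vec r_j)|^4$. Its mean is $O(L^2)$ by Eqs.~\eqref{size} and \eqref{sums}.

For the fourth term, put $Z_j=f(\vec r_j)-\E f(\vec r_j)$ and $Y_j=G_j-\E G_j$. Then
\begin{equation}
-(\hat G-G)\zeta=\sum_jY_jA\xi+\sum_{i<j}(Y_jAZ_i+Y_iAZ_j)+\sum_j(Y_jAZ_j-\E Y_jAZ_j)+\sum_j\E\,G_jAZ_j .
\end{equation}
By independence, the individual terms in the first three sums are mutually orthogonal in mean square. If $z$ is independent of $\vec x_j$, then $\E\|Y_jz\|^2\lesssim\E|\nabla U_z(\vec r_j)|^2$. With Eq.~\eqref{cov} and $\Sigma\le G$, this yields
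\begin{equation}
\E\|Y_jA\xi\|^2+\sum_{i\ne j}\E\|Y_jAZ_i\|^2\lesssim\E\,\kappa(\vec r_j).
\end{equation}
The same bound holds for $\E\|Y_jAZ_j\|^2$, because $\|AZ_j\|^2\lesssim\kappa(\vec r_j)+\E\kappa(\vec r_j)$ and $\|Y_j\|\lesssim1$. The first three sums therefore contribute $O(L^2)$ by Eq.~\eqref{sums}.

In the last sum, $G_jAZ_j=\nabla f(\vec r_j)\cdot\vec c_j$ with $\vec c_j=(\nabla f(\vec r_j),AZ_j)$. The Cauchy-Schwarz inequality for the form $A$ gives $|\vec c_j|\lesssim\kappa(\vec r_j)+\E\kappa(\vec r_j)$. By Eqs.~\eqref{dual} and \eqref{sums}, this sum also has squared norm $O(L^2)$.

Applying the triangle inequality to Eq.~\eqref{final}, we obtain
\begin{equation}
\sqrt I\le\sqrt{sT(\delta)}+CL\sqrt{1+s^2}.
\label{light}
\end{equation}

\textbf{Choice of the measurement noise.} Fix $\theta>0$ and take $s=(1+\theta)\sigma^2T_*/(4\epsilon N)$, which is of order $1/(\epsilon\sqrt L)$. We have $T(\delta)\le T(1)=[1+o(1)]T_*$. Equation~\eqref{energy} then gives $\Nq\le\epsilon N$ for large $L$, provided that $\epsilon L$ exceeds a constant $C_\theta$. Equation~\eqref{light} becomes
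\begin{equation}
\sqrt I\le\sqrt{\frac{\sigma^2T_*^2}{4\epsilon N}}\;\Big[\sqrt{1+\theta}+o(1)+C\sqrt\epsilon+\frac{C}{\sqrt{\epsilon L}}\Big].
\end{equation}
Taking $\theta=1$ proves the upper bound in Eq.~\eqref{area} for $\epsilon L\ge C_1$. For $1\le\epsilon L\le C_1$ the ground state already suffices, since $I_{\rm Mott}\lesssim N\lesssim L^2/\epsilon$. Finally, let $\epsilon\to0$ and $\epsilon L\to\infty$, and afterwards $\theta\to0$. With Eq.~\eqref{const}, the upper bound matches the lower bound obtained from Eq.~\eqref{lower}, which proves Eq.~\eqref{sharp}.

\end{document}
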